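\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Approximately Reconstructing Metric Trees]{Approximately Reconstructing Metric Trees from Order Information Takes Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given only the order of the distances in a metric tree, we find in polynomial time a tree which gets right every comparison whose two distances differ by more than an absolute constant factor. Given any finite metric, we find a tree of ordinal relaxation $(2\alpha)^{O(1)}$, where $\alpha$ is the optimum. Both results hold for triples and for quadruples, where exact reconstruction is NP-hard.
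\end{abstract}

\section{Introduction}

How much of a metric tree can be recovered efficiently from the order of its distances? In phylogenetics a measured dissimilarity is often trusted only as an increasing function of the true path length. What is then known is which of two species is closer to a third (triples), or which of two pairs of species is the closer pair (quadruples). Kannan and Warnow \cite{KW} reconstructed binary trees with unit edges from triples; see \cite{KHM} for quadruples. With arbitrary edge lengths the problem is NP-hard. This was shown by Babson \cite{Ba} for triples and by Shah and Farach-Colton \cite{SF} for both kinds of data.

Babson's reduction turns on comparisons between nearly equal distances. It leaves open whether the clear comparisons can all be respected, and what can be done with data that fit no tree exactly. We give algorithms for both problems. The first sees only the order of the distances in a tree, and cannot tell which comparisons are clear. It nevertheless outputs a tree that respects every comparison whose true ratio exceeds an absolute constant. The second is given an arbitrary metric. If some tree respects all comparisons of ratio more than $\alpha$, it finds a tree that respects all those of ratio more than $(2\alpha)^{O(1)}$. Neither bound depends on the number of points or on the spread of the distances.

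The least such $\alpha$ is the minimum relaxation, introduced by Alon et al.\ \cite{A}; see \cite{CI} for the triples version. B\u adoiu et al.\ \cite{B} approximated it within a constant factor for the metrics of unweighted graphs. For general metrics we know of no earlier guarantee in terms of $\alpha$ alone. Algorithms for minimizing distortion, such as \cite{BIS}, do not give one, since a concave function of a tree metric can have $\alpha=1$ and arbitrarily large distortion into every tree. Our constants are large and we have not tried to reduce them. We do not know whether relaxation $O(\alpha)$ can be achieved.

The proof has two halves. The first replaces a tree which respects the clear comparisons, perhaps barely, by one which respects them with a wide margin. The second finds a metric with this margin by linear programming and rounds it to a tree. Both halves end with the standard passage from depths to a tree by single linkage, as in \cite{Gr,ABFPT}. For triples the relaxation is a weak quasisymmetry constant, and the first half is related to the parametrizations of curves and trees by Meyer \cite{Me} and by Bonk and Meyer \cite{BM}. In particular exponentially decaying lengths are used in \cite{Me} to avoid a doubling hypothesis, and we use them too.

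Section 2 fixes notation. Section 3 gives the theorems and reduces them to one proposition. Section 4 shows how to make a tree from a potential function, and Sections 5 and 6 contain the two halves of the proof.

\section{Notation}

Throughout, $X$ is a finite set with at least three elements. A {\bf tree metric} on $X$ is the restriction of the path metric of a finite tree with positive edge lengths and with $X$ among its vertices. For a pair $A=\{x,y\}$ we write $\rho(A)=\rho(x,y)$.

\begin{definition}
A {\bf triples structure} gives for each $x\in X$ a total order $<_x$ on $X$ with least element $x$. A metric $\rho$ {\bf realizes} it if $y<_xz$ implies $\rho(x,y)<\rho(x,z)$. A {\bf quadruples structure} is a total order on ${X\choose2}$, realized by $\rho$ if $\rho$ is strictly increasing along it. A structure is {\bf realizable} if some tree metric realizes it.
\end{definition}

A {\bf comparison} is an ordered pair $(A,B)$ of elements of ${X\choose2}$. In the {\bf triples model} we require $A\cap B\neq\emptyset$, and in the {\bf quadruples model} we do not. Statements which name no model hold in each.

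\begin{definition}
The {\bf relaxation} of a tree metric $t$ relative to a metric $\rho$ is the least $\alpha\ge1$ such that $\rho(B)>\alpha\rho(A)$ implies $t(B)>t(A)$ for every comparison. Write $\alpha(\rho)$ for its minimum over all tree metrics.
\end{definition}

It is easier to work on a logarithmic scale.

\begin{definition}
A {\bf level function} is a symmetric map $\ell:X\times X\to{\bf Z}\cup\{-\infty\}$, infinite exactly on the diagonal, with
$$\ell(x,z)\le\max\{\ell(x,y),\ell(y,z)\}+1 .$$
A tree metric $t$ has {\bf lag} at most $g$ if $t(B)\le t(A)$ implies $\ell(B)\le\ell(A)+g$ for every comparison.
\end{definition}

\begin{definition}
A {\bf gauge} with step $g$ is a function $V:X\times{\bf Z}\to(0,\infty)$, nondecreasing in the second variable, such that
$$2V(y,k)\le V(x,k+g)\qquad\text{whenever }\ell(x,y)\le k .$$
This includes the case $x=y$. In the quadruples model $V(x,k)$ must also be independent of $x$. A tree metric $t$ is {\bf $g$-gauged} if for some gauge with step $g$ and all $x\ne y$,
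\begin{equation}\label{gauged}
V(x,\ell(x,y)-g)\le t(x,y)\le V(x,\ell(x,y)+g).
\end{equation}
\end{definition}

A $g$-gauged tree metric has lag at most $3g$. Indeed if $\ell(B)\ge\ell(A)+3g$ then $t(B)\ge V(x,\ell(A)+2g)\ge2t(A)$, where in the triples model $x\in A\cap B$.

\begin{example}
Adding a huge constant to every leaf edge does not change the lag, but brings all ratios of distances close to $1$. So a tree with small lag need not be gauged, and approximating its distances within a constant factor may preserve none of their order.
\end{example}

We write $f\lesssim V(x,k)$ if $f\le V(x,k+c)$ for an absolute constant $c$. Our gauges have absolute constant step. So this relation is unaffected by constant factors, by sums with boundedly many terms, and by replacing $x$ with a point $y$ such that $\ell(x,y)\le k+O(1)$.

\section{Theorems}

\begin{theorem}\label{metric}
There are an absolute constant $C$ and a deterministic polynomial time algorithm which, given a rational metric $\rho$ on $X$, finds a tree metric of relaxation at most $(2\alpha(\rho))^C$.
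\end{theorem}

\begin{theorem}\label{ordinal}
There are an absolute constant $C$ and a deterministic polynomial time algorithm which, given a realizable triples or quadruples structure, finds a tree metric $t$ with the following property. For every metric $\rho$ realizing the structure, and in particular for every tree metric realizing it, $t$ has relaxation at most $C$ relative to $\rho$ in the corresponding model.
\end{theorem}

Both follow from Proposition \ref{algorithm}. Given a level function for which some tree metric has lag at most $1$, it finds a tree metric of lag at most an absolute constant, which in this section we call $g$. Its running time is polynomial in $|X|$ and in the range of the finite values of $\ell$.

\begin{proof}[Proof of Theorem \ref{metric}]
For $\beta\ge2$ the function $\ell=\lceil\log_\beta\rho\rceil$ is a level function. If $\beta\ge\alpha(\rho)$ then an optimal tree has lag at most $1$. A tree of lag at most $g$ has relaxation at most $\beta^{g+1}$. Try $\beta=2,4,8,\dots$ until $\beta$ exceeds the ratio of the largest distance to the smallest, and keep the best tree found. One of these values satisfies $\alpha(\rho)\le\beta\le2\alpha(\rho)$.
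\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinal}]
Consider first a triples structure. For nonempty $S\subseteq X$ put
$$H(S)=\{z\mid z\le_uv\text{ for some }u,v\in S\}.$$
The operator $H$ is monotone, $S\subseteq H(S)$, and in any realizing metric the diameter of $H(S)$ is at most three times that of $S$. Call $S$ closed if $H(S)=S$. A closed set containing $x$ is an initial segment of $<_x$, so two closed sets which meet are nested. Iterating $H$ takes $S$ to its least closed superset $\overline S$ in some number $n(S)<|X|$ of steps. Put
$$N(S)=n(S)+(|X|+g+1)\cdot\#\{\text{closed sets strictly containing }\overline S\}$$
and $\ell(x,y)=-N(\{x,y\})$ for $x\ne y$. Enlarging $S$ cannot increase $N(S)$, and $N(H(S))=N(S)-1$ unless $S$ is closed. Hence $S'\subseteq H(S)$ implies $N(S')\ge N(S)-1$.

If $y\le_xz$ with $z\neq x$, then $x,y,z\in H(\{x,z\})$, so both $\ell(x,y)$ and $\ell(y,z)$ are at most $\ell(x,z)+1$. Thus $\ell$ is a level function and a realizing tree has lag at most $1$. Let $t$ be the resulting tree of lag at most $g$.

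Put $j=g+3$ and suppose $\rho(x,z)>3^j\rho(x,y)>0$ in a realizing metric. It suffices to show $\ell(x,z)\ge\ell(x,y)+g+1$. With $S=\{x,y\}$ we have $z\notin H^j(S)$. If $z\notin\overline S$, then $\overline{\{x,z\}}$ strictly contains $\overline S$, and the claim follows from the definition of $N$. Otherwise none of $S,\dots,H^{j-1}(S)$ is closed. Every $u\in H^{j-1}(S)$ has $u<_xz$, since $z\notin H^j(S)$. So $H^{j-1}(S)\subseteq H(\{x,z\})$ and $N(S)-(j-1)\ge N(\{x,z\})-1$, as required.

For a quadruples structure build initial segments $\emptyset=E_0\subset E_1\subset\cdots$ of the order. If some $\{x,z\}\notin E_i$ has $\{x,y\},\{y,z\}\in E_i$ for some $y$, let $E_{i+1}$ be the least initial segment containing all such pairs, and give the new pairs a level $1$ higher than the last one used. Otherwise add only the next pair, with a level $g+1$ higher. This defines a level function for which a realizing tree has lag $0$. At a step of the first kind the largest value of a realizing metric $\rho$ on $E_i$ at most doubles. Hence $\ell(B)\le\ell(A)+g$ implies $\rho(B)\le2^{g+1}\rho(A)$.
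\end{proof}

Some loss is unavoidable. In Theorem \ref{ordinal} the value $C=1$ is impossible unless ${\rm P}={\rm NP}$, by \cite{Ba,SF}. For Theorem \ref{metric} there is a gap.

\begin{proposition}
It is NP-hard to distinguish $\alpha(\rho)=1$ from $\alpha(\rho)=2$.
\end{proposition}

\begin{proof}
A graph on $X$ is a leaf power if there are a positively weighted tree with leaf set $X$ and a threshold such that the edges are the pairs at distance at most the threshold. Recognizing leaf powers is NP-complete \cite{DLN}. Let $\rho$ be $1$ on edges and $2$ on nonedges, so that $\alpha(\rho)\in\{1,2\}$. A leaf power has $\alpha(\rho)=1$. Conversely let $t$ have relaxation $1$. Let $\tau_x$ be the largest $t$-distance from $x$ to a neighbor, or $0$ if there is none, and take $\tau>\max\tau_x$. Edges have $t(x,y)\le\min\{\tau_x,\tau_y\}$ and nonedges have $t(x,y)>\max\{\tau_x,\tau_y\}$. Moving each $x$ to the end of a new leaf edge of length $(\tau-\tau_x)/2$ exhibits a leaf power with threshold $\tau$.
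\end{proof}

\section{Potentials}

From now on fix a level function $\ell$ and a tree metric $d$ of lag at most $1$. After adding a leaf edge of length $1$ at every element and pruning, we may assume that $X$ is the set of leaves of the tree $T$ defining $d$. We regard $T$ as a continuum and write $[p,q]$ for the arc from $p$ to $q$. The algorithm never sees $T$.

\begin{definition}
For $p\in T$ let $w(p)$ be a nearest leaf and put $h(p)=d(p,w(p))$. Define
\begin{align*}
\sigma(p)&=\min\{\ell(x,y)\mid x\ne y\in X,\ p\in[x,y]\},\\
\lambda(p,q)&=\min\{\ell(x,y)\mid x,y\in X,\ [p,q]\subseteq[x,y]\}\quad(p\neq q),
\end{align*}
and $\lambda(p,p)=-\infty$. The {\bf $k$-classes} are the components of the union of the arcs $[x,y]$ with $\ell(x,y)\le k$, together with the remaining single points. An arc is {\bf $k$-fine} if it lies in one $k$-class.
\end{definition}

The function $\lambda$ extends $\ell$ and is monotone under inclusion of arcs. If $\lambda(p,q)\le k$ then $[p,q]$ is $k$-fine. A nondegenerate arc is $k$-fine exactly when $\sigma\le k$ on it, and then any two of its points on a common edge have $\lambda\le k$.

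\begin{lemma}\label{basic}
\begin{enumerate}
\item If $p\in[x,y]$ with $x\ne y\in X$, then $\ell(w(p),x)\le\ell(x,y)+1$. Also $\lambda(p,w(p))\le\sigma(p)+1$.
\item $\lambda(p,q)\le\max\{\lambda(p,u),\lambda(u,q)\}+2$.
\item If $[p,q]$ is $k$-fine and $k\le j\le\lambda(p,q)$, then some $u\in[p,q]$, either a vertex or $q$, has $j\le\lambda(p,u)\le j+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $d(x,w(p))\le d(x,p)+d(p,y)=d(x,y)$, and the lag is at most $1$. For the second claim take $x,y$ attaining $\sigma(p)$, and note that $p$ lies on $[w(p),x]$ or $[w(p),y]$.

(2) By monotonicity we may replace $u$ by its projection to $[p,q]$ and assume it is interior. Take leaf paths attaining $\lambda(p,u)$ and $\lambda(u,q)$, with ends $x$ beyond $p$ and $y$ beyond $q$. Then $[p,q]\subseteq[x,y]$. Bound $\ell(x,y)$ through $w(u)$ using (1).

(3) Among the vertices of the arc and $q$, take the first with $\lambda(p,u)\ge j$, and apply (2).
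\end{proof}

We use (2) and (3) freely, including the consequence that $\lambda(p,q)>\lambda(p,u)+2$ forces $\lambda(u,q)\ge\lambda(p,q)-2$.

Let $V$ be a gauge with step $g$ and let $c\ge1$. Call $D:X\to{\bf R}$ a {\bf $c$-potential} if
\begin{itemize}
\item[(L)] $|D(x)-D(y)|\le V(x,\ell(x,y)+c)$ for all $x\ne y$, and
\item[(S)] whenever $[x,z]$ is $k$-fine and $\ell(x,z)\ge k+c$, some $p\in[x,z]$ satisfies
$$D(x)+D(z)-2D(w(p))\ge V(x,k).$$
\end{itemize}
Think of $D$ as depth below a root. Condition (S) says that no long fine arc is flat.

\begin{lemma}\label{tree}
From $\ell$, $V$ and a $c$-potential $D$ one can compute in polynomial time a $(2c+4g+1)$-gauged tree metric.
\end{lemma}

\begin{proof}
Put $c'=2c+g+1$. For distinct $u,u'\in X$ put
$$\gamma(u,u')=\min\{D(u),D(u')\}-V(u,\ell(u,u')+c')-V(u',\ell(u,u')+c').$$
For $x\ne z$ let $\Gamma(x,z)$ be the maximum, over chains in $X$ from $x$ to $z$, of the least value of $\gamma$ on a step. It is read off a maximum spanning tree. Define
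$$t(x,z)=D(x)+D(z)-2\Gamma(x,z).$$
For distinct $x,y,z$ we have $\Gamma(x,z)\ge\min\{\Gamma(x,y),\Gamma(y,z)\}$ and $\Gamma(x,z)<\min\{D(x),D(z)\}$. So $t$ is the metric of a rooted tree with $x$ at depth $D(x)$ and the last common ancestor of $x,z$ at depth $\Gamma(x,z)$.

The one step chain and (L) give $t(x,z)\le4V(x,\ell(x,z)+c'+g)\le V(x,\ell(x,z)+c'+3g)$. We show that $t(x,z)\ge V(x,k)$ for $k=\ell(x,z)-c$. Note that for each $p\in[x,z]$, every chain from $x$ to $z$ has a step $(u,u')$ with $p\in[u,u']$. Writing $j=\ell(u,u')$, this step has $\ell(u,w(p))\le j+1$.

If $[x,z]$ is $k$-fine take $p$ from (S). By (L), $\gamma(u,u')\le D(w(p))$. So $\Gamma(x,z)\le D(w(p))$ and we are done.

Otherwise take $p$ with $\sigma(p)>k$, so that $j>k$. Going through $w(p)$ shows that $\ell(u,x)$ and $\ell(u,z)$ are at most $j+c+1$. By (L), $D(u)$ exceeds each of $D(x),D(z)$ by at most $\frac12V(u,j+c')$. Therefore
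$$D(x)+D(z)-2\gamma(u,u')\ge V(u,j+c')\ge V(x,j+c+1)\ge V(x,k).\qedhere$$
\end{proof}

\section{Small lag implies gauged}

\begin{proposition}\label{amplify}
There is an absolute constant $g_1$ such that if some tree metric has lag at most $1$ then some tree metric is $g_1$-gauged.
\end{proposition}

Put $m=110$ and call the multiples of $m$ {\bf stages}. We build a potential by successive corrections, from high stages to low ones. The symbol $\lesssim$ has the same meaning as before.

\begin{lemma}\label{stages}
Suppose that for every stage $k$ there are functions $V_k:T\to(0,\infty)$ and $D_k:T\to{\bf R}$, with $V_k$ constant in the quadruples model, such that:
\begin{itemize}
\item[(P0)] $2V_k(q)\le V_{k+m}(p)$ if $\lambda(p,q)\le k$;
\item[(P1)] $|D_k(p)-D_k(q)|\lesssim V_k(p)$ if $\lambda(p,q)\le k$;
\item[(P2)] $|D_k(p)-D_{k+m}(p)|\lesssim V_k(p)$;
\item[(P3)] if $x,z\in X$, $n\ge0$, $[x,z]$ is $k$-fine and $\ell(x,z)\ge k+(n+5)m$, then some $p\in[x,z]$ has
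$D_k(x)+D_k(z)-2D_k(p)\ge\frac13V_{k+nm}(q)$ for all $q\in[x,z]$.
\end{itemize}
Then the conclusion of Proposition \ref{amplify} holds.
\end{lemma}

\begin{proof}
Let $V(x,j)=V_k(x)$, where $k$ is the least stage with $k\ge j$. This is a gauge with step $m$. By (P0) and (P2) the limit $D=\lim_{k\to-\infty}D_k$ exists and $|D(p)-D_k(p)|\lesssim V_k(p)$. With (P1) this gives $|D(p)-D(q)|\lesssim V_k(p)$ whenever $\lambda(p,q)\le k$, and in particular (L).

In the situation of (P3) we have $\lambda(p,w(p))\le k+1$. So $D(x)+D(z)-2D(w(p))$ differs from the left side of (P3) by at most $4\max_{q\in\{x,z,p\}}V_{k+n_0m}(q)$, for an absolute constant $n_0\ge0$. Taking $n=n_0+4$ gives (S). Now apply Lemma \ref{tree}.
\end{proof}

\begin{definition}
Let $S$ be a $k$-class, where $k$ is a stage. A vertex $p$ of $S$ is {\bf central} if it lies on an arc $[p',q']\subseteq S$ with $\lambda(p,p'),\lambda(p,q')\ge k+100$. The {\bf core} of $S$ is the subtree spanned by its central vertices. We call $S$ {\bf long} if the core is nonempty and {\bf short} otherwise. For $p$ in a long class, $\pi_kp$ is the nearest point of its core. The {\bf parent} of $S$ is the $(k+m)$-class containing it.
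\end{definition}

\begin{lemma}\label{core}
\begin{enumerate}
\item Every arc $[p,q]$ in the core of $S$, possibly a point, extends to an arc in $S$ through $p',p,q,q'$ in this order with $\lambda(p',p),\lambda(q,q')\ge k+100$.
\item If $S$ is long then $\lambda(p,\pi_kp)\le k+104$ for $p\in S$. If $S$ is short then $\lambda\le k+104$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if the core is a single vertex. Otherwise extend $[p,q]$ to an arc between two distinct central vertices. At each end, one of the two directions witnessing centrality does not run back along the arc.

(2) Put $b=\pi_kp$. If $p,b$ lie on one edge then $\lambda(p,b)\le k$. Otherwise let $u$ be the vertex after $b$ on $[b,p]$. By (1) there is an arc from $u$ through $b$ with $\lambda\ge k+100$. As $u$ is not central, $\lambda(u,p)<k+100$, so $\lambda(b,p)\le k+101$. Finally if $p,q\in S$ have $\lambda(p,q)\ge k+105$, then Lemma \ref{basic}(3) with $j=k+100$ gives a central vertex.
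\end{proof}

\subsection*{Triples}
We will keep lengths on each core and damp them exponentially away from it. The rate of damping comes from the asymmetric distance
$$a(p,q)=d(p,q)+h(q)-h(p).$$
It is additive along arcs and satisfies $0\le a\le2d$ and $a(p,q)+a(q,p)=2d(p,q)$. For $b\in T$ and $k\in{\bf Z}$ put
$$r(b,k)=\min_{z\in T}\ \max\{a(z,q)\mid\lambda(b,q)\le k\}.$$
This is monotone under inclusion of the balls $\{q\mid\lambda(b,q)\le k\}$. It is at most $2\Delta$, where $\Delta$ is the diameter of $T$.

\begin{lemma}\label{radius}
\begin{enumerate}
\item If $\lambda(p,q')\ge\max\{\lambda(p,q),\sigma(q')\}+6$ then $a(p,q)\le a(p,q')$.
\item If $[z,z']$ is $k$-fine, $\lambda(b,z)\le k$ and $\lambda(z,z')\ge k+14n$, then $2d(z,z')\ge n\,r(b,k)$.
\item Let $p',p,q,q'$ lie in this order on a $j$-fine arc, with $\lambda(p,q)\le j$ and $\lambda(p',p),\lambda(q,q')\ge j+6$. Then $d(p,q)\le r(b,j+10)$ for every $b\in[p,q]$.
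\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $p\ne q$. Let $j$ be the maximum in the hypothesis, and choose leaves with $y,p,q,x$ in order on an arc and $\ell(y,x)\le j$. If $a(p,q')<a(p,q)$ then
$$d(y,w(q'))\le d(y,p)+d(p,q')+h(q')<d(y,p)+d(p,q)+h(q)\le d(y,x).$$
So $\ell(y,w(q'))\le j+1$. Going from $p$ through $y$ and $w(q')$ to $q'$ gives $\lambda(p,q')\le j+5$, a contradiction.

(2) Put $z_0=z$, and for $1\le i\le n$ choose $z_i$ on the arc with $k+14i-2\le\lambda(z,z_i)\le k+14i$. Then $\lambda(z_{i-1},z_i)\ge k+14i-4$, while $\lambda(z_{i-1},q)\le k+14i-10$ whenever $\lambda(b,q)\le k$. By (1), $r(b,k)\le a(z_{i-1},z_i)\le2d(z_{i-1},z_i)$. Sum over $i$.

(3) Move $p',q'$ inward so that $\lambda(p',p)$ and $\lambda(q,q')$ lie between $j+6$ and $j+8$. Then $\lambda(b,p'),\lambda(b,q')\le j+10$. Let $z\in T$. If $z$ projects to $[p',q']$ within $[p',p]$, then $a(p,q)\le a(z,q')$ by additivity. Otherwise $p\in[z,p']$, and $a(p,q)\le a(p,p')\le a(z,p')$ by (1). Thus $a(p,q)\le r(b,j+10)$. By symmetry the same holds for $a(q,p)$, and we average.
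\end{proof}

For $b$ in the core of a $k$-class $S$ put $R_k(b)=r(b,k+m)$. Lemmas \ref{core}(1) and \ref{radius}(3) have two consequences. Taking $j=k+94$, an arc $[p,q]$ in the core satisfies
\begin{equation}\label{flank}
\lambda(p,q)\le k+94\ \Longrightarrow\ d(p,q)\le r(b,k+104)\le R_k(b)\quad\text{for all }b\in[p,q].
\end{equation}
Next extend a core point $b$ in both directions, and choose $u$ on one side with $k+90\le\lambda(b,u)\le k+92$. Taking $j=k+92$ shows that
\begin{equation}\label{reach}
\text{there is }u\in S\text{ with }\lambda(b,u)\ge k+90\text{ and }d(b,u)\le R_k(b).
\end{equation}
In particular $R_k$ is positive. It takes finitely many values.

We now define on each $k$-class $S$ a continuous density $\varphi_k>0$, a size $v_k>0$ and a root $o_S$. For all sufficiently high stages $T$ is a single short class. There we put $v_k=2^{k/m}$ and $\varphi_k=v_k/4\Delta$, and use one fixed root. We continue downward as follows, writing $S^+$ for the parent of $S$.
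\begin{itemize}
\item If $S$ is short, put $v_k=\frac12\inf_Sv_{k+m}$ and $\varphi_k=v_k/4\Delta$ on $S$. Let $o_S$ be the point of $S$ nearest to $o_{S^+}$.
\item If $S$ is long, let $o_S$ be the point of its core nearest to $o_{S^+}$. For $p\in S$ and $b=\pi_kp$ put
$$\varphi_k(p)=\varphi_{k+m}(b)\,e^{-d(b,p)/R_k(b)},\qquad v_k(p)=\varphi_{k+m}(b)R_k(b).$$
\end{itemize}
For $p,q\in S$ let $d_k(p,q)$ be the integral of $\varphi_k$ over $[p,q]$. Define
$$D_k(p)=D_{k+m}(o_S)+d_k(o_S,p),\qquad V_k(p)=\sup\{v_k(q)\mid\lambda(p,q)\le k\},$$
with $D_k$ vanishing at the root for the high stages. On a core we have $\varphi_k=\varphi_{k+m}$ and $D_k=D_{k+m}$.

The damping may be severe, but only on the way into a dead end.

\begin{lemma}\label{smooth}
Let $k$ be a stage, let $[b,z]$ be $k$-fine and let $y\in[b,z]$. If $\lambda(b,y)\le k+m+94$ and $\lambda(y,z)\ge k+2m$, then $\varphi_k(y)\ge\varphi_k(b)/e$.
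\end{lemma}

\begin{proof}
Let $I_k=[b,y]$, directed toward $y$. As long as $I_j$ is nondegenerate and its $j$-class is long, put $I_{j+m}=\pi_jI_j$. This is a point or the subarc of $I_j$ in the core. Let $O_j$ be the final part of $I_j$, possibly degenerate, along which the distance to the core increases. Let $b_j$ be its projection to the core and $|O_j|$ its length. The arcs $O_j$ do not overlap. The increment of $\log\varphi_j$ along $I_j$ is at least the increment of $\log\varphi_{j+m}$ along $I_{j+m}$, minus $|O_j|/R_j(b_j)$. When the process stops the increment is zero. So it suffices to show that $\sum_j|O_j|/R_j(b_j)\le1$.

Suppose $j\le k+m$ and $I_j$ ends at $y$. If $O_j$ were nondegenerate, the distance to the core would keep increasing along $[y,z]$. Then $y\in[\pi_jz,z]$ and $\lambda(y,z)\le j+104$, contrary to the hypothesis. So $O_j$ is degenerate, and $I_{j+m}$ is a point or again ends at $y$. Thus the stages $k$ and $k+m$ contribute nothing.

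The other $O_j$ lie in $I=I_{k+2m}$, which is a subarc of $[b,y]$ in a core of stage $k+m$. By \eqref{flank}, $|I|\le r(y',k+m+104)$ for each $y'\in I$. For $y'\in O_j$ we have $\lambda(y',b_j)\le j+104$, so $r(y',k+m+104)\le r(b_j,j+m)=R_j(b_j)$. Hence the sum is at most $\sum_j|O_j|/|I|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{amplify} for triples]
We check the hypotheses of Lemma \ref{stages}. Write $k^+=k+m$.

(P0) It suffices to find, for each $q$, a point $b$ with $\lambda(q,b)\le k+104$ and $2v_k(q)\le v_{k^+}(b)$. If the $k$-class of $q$ is short take $b=q$. Otherwise take $b=\pi_kq$, so that $v_k(q)=\varphi_{k^+}(b)\,r(b,k^+)$. If the parent is short we are done, because $r\le2\Delta$. If it is long, put $b^+=\pi_{k^+}b$, $R=R_{k^+}(b^+)$ and $\xi=r(b,k^+)/R$. Then
$$v_k(q)/v_{k^+}(b)=\xi\,e^{-d(b,b^+)/R}.$$
If $\lambda(b,b^+)\ge k^++28$, Lemma \ref{radius}(2) with $n=2$ gives $d(b,b^+)\ge\xi R$. The ratio is then at most $\xi e^{-\xi}<\frac12$. If not, apply Lemma \ref{radius}(2) at level $k^++28$ with $n=4$ to the arc $[b^+,u]$ given by \eqref{reach}. This gives $R\ge d(b^+,u)\ge2r(b,k^+)$, so $\xi\le\frac12$.

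(P1) We claim that $d_k(p,q)\le3V_k(p)$ if $\lambda(p,q)\le k$. In a short class every $d_k$-distance is at most $v_k/4$. In a long class $[p,q]$ consists of at most one piece in the core and at most two pieces along which the distance to the core is strictly monotone. Integrating the exponential bounds the $d_k$-length of each monotone piece by the value of $v_k$ on it. By \eqref{flank} the piece in the core has $d_k$-length at most $\varphi_k(b)R_k(b)=v_k(b)$, where $b$ maximizes $\varphi_k$ on that piece.

(P2) Let $b=\pi_kp$ if the class $S$ of $p$ is long, and $b=o_S$ if it is short. Then $D_k(b)=D_{k^+}(b)$ and $d_k(p,b)\le v_k(p)$. Also $d_{k^+}(p,b)\le3V_{k^+}(p)$, since $\lambda(p,b)\le k+104$.

(P3) Let $p$ be the point of $[x,z]$ nearest to the root of its $k$-class. The left side of (P3) is then $d_k(x,z)$. Put $k^*=k+nm$ and $j=k^*+m$. Let $q\in[x,z]$ and $\lambda(q,q^*)\le k^*$. We must show that $d_k(x,z)\ge v_{k^*}(q^*)/3$.

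By symmetry assume $\lambda(q,z)\ge k^*+5m-2$. The $k^*$-class of $q$ is long. Put $b=\pi_{k^*}q^*$, so that $\lambda(q,b)\le j-4$ and $v_{k^*}(q^*)=\varphi_{k^*}(b)\,r(b,j)$. Choose vertices $u\in[q,z]$ and $u'\in[u,z]$ with
$$j-2\le\lambda(q,u)\le j,\qquad j+30\le\lambda(u,u')\le j+32 .$$
The point $u$ lies beyond the projection of $b$ to $[q,z]$, so $[u,u']\subseteq[b,z]$. Since $\lambda(b,u)\le j+2$, Lemma \ref{radius}(2) at level $j+2$ gives $d(u,u')\ge r(b,j)$. Every $y\in[u,u']$ has $\lambda(b,y)\le j+34$ and $\lambda(y,z)\ge k^*+2m$. So $\varphi_{k^*}(y)\ge\varphi_{k^*}(b)/e$ by Lemma \ref{smooth}. Finally the arc $[q,z]$ shows that $u$ and $u'$ are central at every stage from $k$ to $k^*$, so $\varphi_k=\varphi_{k^*}$ on $[u,u']$. Hence $d_k(x,z)\ge d_k(u,u')\ge v_{k^*}(q^*)/e$.
\end{proof}

\subsection*{Quadruples}
Here the gauge may not vary from place to place, so we cannot damp. On the other hand a long fine arc anywhere in $T$ forces growth everywhere.

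\begin{proof}[Proof of Proposition \ref{amplify} for quadruples]
Put
$$\theta(j)=\max\{d(x,y)\mid\ell(x,y)\le j\},\qquad f(p,q)=h(p)+d(p,q)+h(q).$$
Directly from the definitions,
\begin{equation}\label{upper}
f(p,q)\le\theta(j)\ \text{ if }p\ne q\text{ and }\lambda(p,q)\le j,\qquad 2h(p)\le\theta(j)\ \text{ if }\sigma(p)\le j .
\end{equation}
If $[p,q]$ is $j$-fine and $\lambda(p,q)\ge j+6$, then $\ell(w(p),w(q))\ge j+2$ by Lemma \ref{basic}. Since the lag is at most $1$ for quadruples,
\begin{equation}\label{lower}
f(p,q)\ge d(w(p),w(q))>\theta(j).
\end{equation}
Suppose $u$ lies on a $j$-fine arc $[p,q]$ with $\lambda(p,u),\lambda(u,q)\ge j+6$. Shorten both sides to have $\lambda$ between $j+6$ and $j+8$. As $f(p,q)=f(p,u)+f(u,q)-2h(u)$, we get
\begin{equation}\label{add}
\theta(j+10)\ge2\theta(j)-2h(u).
\end{equation}
This has two uses. First, it gives $2h\ge2\theta(k)-\theta(k+10)$ on cores of stage $k$. So if $p$ and $q$ lie in cores of stages between $k_0$ and $j-10$, then by \eqref{upper}
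\begin{equation}\label{hair}
\lambda(p,q)\le j\ \Longrightarrow\ d(p,q)\le2(\theta(j)-\theta(k_0)).
\end{equation}
Second, suppose some $k$-fine arc has $\lambda\ge j+11$, where $j\ge k$. It contains a point $u$ as above with $2h(u)\le\theta(k)$. So $\theta(j+10)-\theta(k)\ge2(\theta(j)-\theta(k))$.

Call a stage $k$ {\bf active} if some $k$-fine arc has $\lambda\ge k+4m$. Only finitely many stages are active. For these, the last inequality applied twice gives
$$\theta(k+4m)-\theta(k)\ge4(\theta(k+3m)-\theta(k)).$$
Consider a maximal run $k_0,\dots,k_1$ of consecutive active stages, and put $U_k=\theta(k+3m)-\theta(k_0)$ for all stages $k\ge k_0$. Then $U_{k_0}>0$ by \eqref{upper} and \eqref{lower}. Also $U_{k+m}\ge2U_k$ for $k$ in the run. This is immediate for $k=k_0$. For later $k$ it follows inductively from
$$U_{k+m}-U_k\ge3(\theta(k+3m)-\theta(k))\ge3(U_k-U_{k-m})\ge\tfrac32U_k .$$

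Start with $V_k=2^{k/m}$ and $D_k=0$ at high stages and go downward. For inactive $k$ put $V_k=V_{k+m}/2$. On a run put $\varepsilon=V_{k_1+m}/2\Delta$ and $V_k=\varepsilon U_k$. Then (P0) holds, and $\varepsilon U_k\le V_k$ for every stage $k\ge k_0$, inside the run or above it.

Fix a leaf $o$. If $k$ is active and the $k$-class $S$ is long, let $o_S$ be the point of its core nearest to $o$ and put
$$D_k(p)=D_{k+m}(o_S)+\varepsilon\,d(o_S,\pi_kp)\qquad(p\in S).$$
Call all other classes flat. On a flat class $S$ we have $\lambda<k+4m$, and we let $D_k$ be a constant equal to some value of $D_{k+m}$ on $S$.

(P1) Projection to a core does not increase $\lambda$. So \eqref{hair} gives the stronger statement that for $p,q$ in one $k$-class,
\begin{equation}\label{lip}
\lambda(p,q)\le k+4m\ \Longrightarrow\ |D_k(p)-D_k(q)|\le2V_{k+m}.
\end{equation}

(P2) Let $S$ be the $k$-class of $p$. If $S$ is flat, use \eqref{lip} at stage $k+m$. If $S$ is not flat but its parent is, then $\lambda<k+5m$ on $S$. The difference is then $\varepsilon\,d(o_S,\pi_kp)\le2V_{k+2m}$, by \eqref{hair}. If neither is flat, both stages are in the same run. Put $b=\pi_kp$ and $\pi^+=\pi_{k+m}$. Since $o_S\in[o,b]$ we have $D_{k+m}(b)-D_{k+m}(o_S)=\varepsilon\,d(\pi^+o_S,\pi^+b)$. Hence by \eqref{hair},
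$$|D_k(p)-D_{k+m}(b)|\le\varepsilon\,d(o_S,\pi^+o_S)+\varepsilon\,d(b,\pi^+b)\le4V_k .$$
The difference $D_{k+m}(b)-D_{k+m}(p)$ is bounded by \eqref{lip}.

(P3) The stages $k,\dots,k+nm$ are active and the $k$-class of $x$ is long. Let $p$ be the point of $[x,z]$ nearest to $o$. Projection to a subtree preserves medians, so the left side of (P3) is $\varepsilon\,d(\pi_kx,\pi_kz)$. We have $\lambda(\pi_kx,\pi_kz)\ge\ell(x,z)-4$. So \eqref{lower} and \eqref{upper} give
$$d(\pi_kx,\pi_kz)\ge\theta(k+(n+4)m)-\theta(k)\ge U_{k+(n+1)m}-U_{k+nm}\ge U_{k+nm}=V_{k+nm}/\varepsilon .$$
Now apply Lemma \ref{stages}.
\end{proof}

\section{Gauged implies computable}

\begin{proposition}\label{algorithm}
There are an absolute constant $g_2$ and a deterministic algorithm with the following property. Given a level function for which some tree metric has lag at most $1$, it finds a $g_2$-gauged tree metric, and hence one of lag at most $3g_2$. It runs in time polynomial in $|X|$ and in the range of the finite values of $\ell$.
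\end{proposition}

Write $g=g_1$. The algorithm first solves a linear program. Its unknowns are numbers $\delta(x,y)$, and numbers $V(x,k)\ge1$ for $k$ between $k_-=\min_{x\ne y}\ell(x,y)-g$ and $k_+=\max\ell+g$. The constraints are:
\begin{enumerate}
\item $V$ satisfies the conditions for a gauge with step $g$ within this range;
\item $\delta$ is a metric and satisfies \eqref{gauged} in place of $t$;
\item whenever $x\ne x'$, $y\ne y'$ and $\ell(x,y)>\max\{\ell(x,x'),\ell(y,y')\}+3g+1$,
\begin{equation}\label{square}
\delta(x,y)+\delta(x',y')=\delta(x,y')+\delta(x',y).
\end{equation}
\end{enumerate}

\begin{lemma}
The linear program is feasible.
\end{lemma}

\begin{proof}
Take the $g$-gauged tree metric from Proposition \ref{amplify} and its gauge, scaled so that $V\ge1$ in the range. It has lag at most $3g$. Suppose that in its tree the paths from $x$ to $x'$ and from $y$ to $y'$ meet, and let $w\in X$ be nearest to a common point. As in Lemma \ref{basic}(1), $\ell(x,w)\le\ell(x,x')+3g$ and $\ell(y,w)\le\ell(y,y')+3g$. This contradicts the hypothesis of (3). So the paths are disjoint, which gives \eqref{square}.
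\end{proof}

Fix a solution of polynomial bit length. Extend $V$ to a gauge by using $2^{k-k_+}\max V$ above the range and $2^{k-k_-}\min V$ below it. The metric $\delta$ need not be a tree metric. To round it, give each pair the {\bf cost}
$$\kappa(x,y)=V(x,\ell(x,y)+4g+2)+V(y,\ell(x,y)+4g+2).$$
By \eqref{gauged},
\begin{equation}\label{cost}
\ell(x,u)\le\ell(x,y)+3g+2\ \Longrightarrow\ \delta(x,u)\le\kappa(x,y).
\end{equation}
For $i\in{\bf Z}$ the {\bf $i$-clusters} are the components of the graph on $X$ formed by the pairs of cost at most $2^i$. On each of them $\delta$ is almost additive along the unknown tree $T$.

\begin{lemma}\label{additive}
Let $x,z$ lie in one $i$-cluster and put $\tau=2^i$. Let $p\in[x,z]$ and $y=w(p)$. Then the cluster contains a point within $\delta$-distance $\tau$ of $y$, and
$$\delta(x,y)+\delta(y,z)\le\delta(x,z)+4\tau .$$
\end{lemma}

\begin{proof}
We may assume $x\ne z$. Take a chain from $x$ to $z$ whose steps cost at most $\tau$. Call $u\in X$ near if $\delta(u,y)\le\tau$. Some step $(u,u')$ has $p\in[u,u']$, and both ends of any such step are near, by Lemma \ref{basic}(1) and \eqref{cost}. Let $x'$ be the first near point of the chain and $z'$ the last.

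Let $(u,u')$ be a step between $x$ and $x'$, and $(s',s)$ a step between $z'$ and $z$. Then $u$ and $s$ are not near. No step in these two parts of the chain passes through $p$, so $p\in[u,s]$. Suppose that $\ell(u,s)\le\ell(u,u')+3g+1$. Then $\ell(u,y)\le\ell(u,u')+3g+2$, so $u$ is near by \eqref{cost}, a contradiction. In the same way $\ell(u,s)>\ell(s,s')+3g+1$. So \eqref{square} holds for these two steps. Summing over all such pairs of steps gives
$$\delta(x,z)+\delta(x',z')=\delta(x,z')+\delta(x',z),$$
which also holds if either part is empty. The right side is at least $\delta(x,y)+\delta(y,z)-2\tau$, and $\delta(x',z')\le2\tau$.
\end{proof}

For large $i$ the only $i$-cluster is $X$, and we give it a fixed element as its {\bf entrance}. Going downward, the entrance of an $i$-cluster is an element of it which is $\delta$-nearest to the entrance of the $(i+1)$-cluster containing it. Write $o_i(x)$ for the entrance of the $i$-cluster of $x$. Define
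$$D(x)=\sum_{j\in{\bf Z}}\delta(o_{j+1}(x),o_j(x)),\qquad
D_i(x)=\sum_{j\ge i}\delta(o_{j+1}(x),o_j(x))+\delta(o_i(x),x).$$
Only polynomially many thresholds matter, so $D$ is computed in polynomial time. On an $i$-cluster, $D_i$ is the distance from the entrance plus a constant.

\begin{lemma}\label{error}
$0\le D(x)-D_i(x)\le18\cdot2^i$.
\end{lemma}

\begin{proof}
Put $\tau=2^i$, $o=o_i(x)$ and $o^+=o_{i+1}(x)$. Since $D_j(x)=D(x)$ for low $j$, it suffices to show that
$$0\le D_i(x)-D_{i+1}(x)=\delta(o^+,o)+\delta(o,x)-\delta(o^+,x)\le18\tau .$$
The first inequality is the triangle inequality. Let $p$ be the median of $o^+,o,x$ in $T$ and let $y=w(p)$. By Lemma \ref{additive} the $i$-cluster of $x$ has a point within $\tau$ of $y$, so $\delta(o^+,o)\le\delta(o^+,y)+\tau$. The same lemma for the $(i+1)$-cluster gives
$$\delta(o^+,o)\ge\delta(o^+,y)+\delta(y,o)-8\tau,\qquad\delta(o^+,x)\ge\delta(o^+,y)+\delta(y,x)-8\tau .$$
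The first of these yields $\delta(y,o)\le9\tau$. The second then yields
$$\delta(o^+,x)\ge(\delta(o^+,o)-\tau)+(\delta(o,x)-9\tau)-8\tau.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{algorithm}]
By Lemma \ref{tree} it suffices to show that $D$ is a $c$-potential for an absolute constant $c$.

For (L) choose $i$ with $\kappa(x,y)\le2^i<2\kappa(x,y)$. Then $x,y$ lie in one $i$-cluster, so
$$|D(x)-D(y)|\le\delta(x,y)+18\cdot2^i\le37\kappa(x,y)\lesssim V(x,\ell(x,y)).$$

For (S) let $[x,z]$ be $k$-fine with $\ell(x,z)\ge k+13g+8$. Put $Y=\{w(q)\mid q\in[x,z]\}$, which contains $x$ and $z$. Let $W$ be the maximum of $V(y,k+4g+7)$ over $y\in Y$, attained at $y_0$. Choose $\tau=2^i$ with $2W\le\tau<4W$. If $q,q'$ lie on a common edge of $[x,z]$, then $\ell(w(q),w(q'))\le k+5$. So $Y$ lies in a single $i$-cluster.

One of $\ell(y_0,x),\ell(y_0,z)$ is at least $\ell(x,z)-1$. By \eqref{gauged} the corresponding $\delta$-distance is at least $V(y_0,k+12g+7)\ge2^8W\ge64\tau$. Hence $\delta(x,z)\ge60\tau$ by Lemma \ref{additive}.

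Let $o$ be the entrance of the cluster, $p$ the median of $o,x,z$ in $T$, and $y=w(p)\in Y$. Applying Lemma \ref{additive} to $[o,x]$ and $[o,z]$ gives
$$D_i(x)+D_i(z)-2D_i(y)=\delta(o,x)+\delta(o,z)-2\delta(o,y)\ge\delta(y,x)+\delta(y,z)-8\tau\ge52\tau .$$
By Lemma \ref{error}, $D(x)+D(z)-2D(w(p))\ge16\tau\ge V(x,k)$. This is (S).
\end{proof}

\end{document}
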